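# An additive bound for all zero-sum Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro asked whether, for every finite abelian group Γ, the zero-sum Ramsey number of a graph exceeds its number of vertices by at most a constant depending on Γ. This was known for $\mathbb Z_2$ and $\mathbb Z_3$. We prove it for every finite abelian group and for hypergraphs of every uniformity. For large graphs we identify the best possible constant for every Γ: it is a quadratic analogue of the Davenport constant. In particular, if $k$ is a prime power, every sufficiently large $n$-vertex graph $G$ with $k\mid e(G)$ satisfies $R(G,\mathbb Z_k)\le n+2k-2$.

## 1. Introduction

Throughout, Γ is a nontrivial finite abelian group of exponent $k$. Let $H$ be an $r$-uniform hypergraph (an *$r$-graph*) with $n$ vertices and $k\mid e(H)$. The *zero-sum Ramsey number* $R(H,\Gamma)$ is the least $N$ such that every labelling of the $r$-subsets of an $N$-set by elements of Γ contains a copy of $H$ whose labels sum to zero. The notion goes back to Bialostocki and Dierker; see the survey [7]. The divisibility condition is necessary for the number to exist, and we always assume it.

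**Question** (Caro; recorded, together with its hypergraph version, in [9]). Is $R(H,\Gamma)\le n+C$ for a constant $C$ depending only on $r$ and Γ?

In [9] the question is posed under the stronger assumption $|\Gamma|\mid e(H)$. Zero-sum Ramsey numbers are not monotone under taking subgraphs, so bounds for complete graphs do not answer it.

### Previous results

For arbitrary $H$, the answer was known, to our knowledge, for only two groups.

* Alon and Caro [1] proved $R(G,\mathbb Z_2)\le n+2$ for graphs. Wilson [17] proved $R(H,\mathbb Z_2)\le n+r$ for $r$-graphs.
* Chi and He [9] proved in 2026 that $R(G,\mathbb Z_3)\le n+8$ for graphs, and $R(G,\mathbb Z_3)\le n+5$ when $n\ge6$.

Results for other groups restrict $H$.

* Caro [6] answered the question for complete $r$-graphs with $|\Gamma|\mid\binom nr$. For large $n$, Alon and Caro [1] proved $R(K_n,\mathbb Z_k)\le n+O(k^3\log k)$. For odd prime powers $k$ they obtained $n+2k-2$, which is tight when $k$ is a prime dividing $n$.
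* For $\mathbb Z_p$ with $p$ prime, and under mild further conditions, the known bounds include $n+9p-12$ for large forests [10], $n+(3+3d)p$ for large $d$-degenerate graphs [16], and $n+6p-9$ for graphs with a 2-packing of size $p-1$ [12].
* Katz, Lian, Malekshahian and Shapiro [13] proved $R(G,\Gamma)\le C(\Delta)n$ when $G$ has maximum degree Δ and $|\Gamma|\mid e(G)$.

### New results

A *polynomial of degree at most $d$* on the subsets of a finite set is a function
$$P(B)=\sum_{I\subseteq B,\ |I|\le d}\gamma_I$$
with coefficients in an abelian group. Let $\nu_d(\Gamma)$ be the largest $m$ for which some Γ-valued polynomial of degree at most $d$ on the subsets of $[m]$ satisfies $P(B)\ne P(\emptyset)$ for all $B\neq\emptyset$.

This number is finite (Lemma 5). By definition $\nu_1(\Gamma)=\mathrm{Dav}(\Gamma)-1$, where Dav is the Davenport constant. For cyclic groups, $\nu_d$ is the largest arity of an OR function that is weakly represented in degree $d$, in the sense of [2].

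**Theorem 1.** For $1\le d\le r$ and every Γ there is an $n_0$ with the following property. Let $H$ be an $n$-vertex $r$-graph with $k\mid e(H)$. Suppose that some set $S$ of at least $n_0$ vertices meets every edge in at most $d$ vertices. Then
$$R(H,\Gamma)\le n+\nu_d(\Gamma).$$

For $d=r$ one can take $S=V(H)$, so the hypothesis says only that $n$ is large.

**Corollary 2.**

**(a)** Caro's question has a positive answer for every $r$ and every Γ.

**(b)** Every sufficiently large graph satisfies $R(G,\Gamma)\le n+\nu_2(\Gamma)$. The constant is best possible for every Γ: equality holds for $K_n$ whenever $n$ is a large multiple of $2k$.

**(c)** If $k$ is a prime power, every sufficiently large $r$-graph satisfies $R(H,\mathbb Z_k)\le n+r(k-1)$. For graphs this is sharp when $k$ is a prime or a power of 2. For arbitrary $k$, every sufficiently large graph satisfies $R(G,\mathbb Z_k)\le n+O(k^3\log k)$.

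**(d)** Every graph with sufficiently large independence number satisfies $R(G,\Gamma)\le n+\mathrm{Dav}(\Gamma)-1$. Equality holds if, in addition, all degrees are $1$ modulo $k$.

Part (d) gives $R(G,\mathbb Z_k)\le n+k-1$ for every $k$ and all large graphs of bounded chromatic number. For trees, this is the bound predicted by a conjecture of Caro and Roditty (see [8]).

For $p$-groups we also have a short proof with an explicit threshold. If $A=\bigoplus_i\mathbb Z_{q_i}$ is a $p$-group, put $\lambda(A)=\sum_i(q_i-1)$. Let $R_r(h;c)$ be the $c$-colour Ramsey number of the complete $r$-graph on $h$ vertices.

**Theorem 3.** Let Γ be a $p$-group and $D=r\lambda(\Gamma)$. Every $n$-vertex $r$-graph $H$ with $k\mid e(H)$ satisfies
$$R(H,\Gamma)\le\max\{\,n+D,\ R_r(2D^2;|\Gamma|)\,\}.$$

### Method and credits

Kawałek and Weiß [14] prove circuit lower bounds by finding a large fully symmetric vertex set in a labelled hypergraph. On such a set a polynomial becomes a combination of binomial coefficients, whose periods can be handled one prime at a time (compare also [2]).

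We use this mechanism to produce zeros, with Ramsey's theorem supplying the symmetry. It lets us combine solutions for different primes (Lemma 5). It also lets us evaluate polynomials as though the host had extra vertices (Proposition 9).

The proof uses four other known ideas:

* Lemma 4 is Olson's group-algebra argument [15].
* Lemma 6 is a form of the Nullstellensatz lower bound for the pigeonhole principle [3].
* The degree reduction in Proposition 8 adapts an argument of Nisan and Smolensky (see [4]).
* Our switches are higher-order versions of the switching gadgets in [9, 12, 13].

Apart from Ramsey's theorem, the proofs of Theorems 1 and 3 are self-contained.

## 2. Tools

Let Π be the set of primes dividing $k$, and write $\Gamma=\bigoplus_{p\in\Pi}\Gamma_p$. A subscript $p$ on an element of Γ denotes its component in $\Gamma_p$. The symbol $[\,\cdot\,]$ applied to a statement denotes its 0/1 indicator.

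### Polynomials on subsets

Every function $P$ on the subsets of a finite set $T$ has a unique expansion
$$P(B)=\sum_{I\subseteq B}\gamma_I,\qquad \gamma_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}P(J).$$
This gives the following fact.

**(Interpolation)** If $P$ has degree at most $D$, then $P(T)$ is an integer combination of the values $P(B)$ with $|B|\le D$. The coefficients of this combination do not depend on $P$.

### Functions of maps

Let $U$ be a finite set of *pigeons* and $V$ a finite set of *holes*. We consider functions on the set $V^U$ of **all** maps, injective or not, with values in an abelian group. Such a function has *degree at most $j$* if it can be written as
$$f(\varphi)=\sum_{I\subseteq U,\ |I|\le j}f_I(\varphi|_I).$$
For $V=\{0,1\}$ this agrees with the notion for subsets.

A positive integer $D$ will be fixed in each argument. Call $f$ *negligible* if it has such a representation with $j=D$ in which every $f_I$ vanishes on all injective maps $I\to V$. In particular $f_\emptyset=0$. Sums and differences of negligible functions are negligible. The next fact follows term by term.

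**(Restriction)** Fix some pigeons in distinct holes, and confine the other pigeons to any set of holes disjoint from those. This does not increase degree, and it preserves negligibility.

For $a,b:I\to V$ and $E\subseteq I$, let $a^E$ agree with $b$ on $E$ and with $a$ elsewhere. For a function $g$ on $V^I$ put
$$\Delta_{a,b}\,g=\sum_{E\subseteq I}(-1)^{|E|}g(a^E).$$
Suppose $f$ is represented as above with $j=|I|$. Applying this difference to $f$ in the coordinates $I$ cancels every term except $f_I$. The result is the constant $\Delta_{a,b}f_I$.

We will also use the rearrangement
$$g(a)=\Delta_{a,b}\,g-\sum_{\emptyset\ne E\subseteq I}(-1)^{|E|}g(a^E).\tag{1}$$
For fixed $b$, the last sum has degree at most $|I|-1$ as a function of $a$.

The triple $(I,a,b)$ is a *switch* if the $2|I|$ values of $a$ and $b$ are all distinct. Two switches are *disjoint* if they share no pigeon and no hole.

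### Three lemmas

**Lemma 4.** If $f$ has degree at most $j$ and takes values in a finite abelian $p$-group $A$, then the $\mathbb F_p$-valued function $[f=0]$ has degree at most $j\lambda(A)$.

*Proof.* Write $X^g$, for $g\in A$, for the standard basis of the group algebra $\mathbb F_p[A]$. Let $g_i$ generate the summand $\mathbb Z_{q_i}$. Every $X^g-1$ lies in the ideal generated by the elements $X^{g_i}-1$, and $(X^{g_i}-1)^{q_i}=0$. So any product of more than $\lambda(A)$ elements of the form $X^g-1$ is zero. Expand
$$X^{f}=\prod_I\bigl(1+(X^{f_I}-1)\bigr).$$
Every surviving term depends on at most $j\lambda(A)$ coordinates. Now take the coefficient of $X^0$. ∎

Put $L=k\cdot r!$, and let $L_p$ be the largest power of $p$ dividing $L$. The polynomial $j!\binom xj$ has integer coefficients, which gives the following.

**(Periodicity)** For $j\le r$ and $g\in\Gamma_p$, the function $x\mapsto\binom xj g$ on $\mathbb Z$ has period $L_p$. Likewise, $\binom xj$ modulo $k$ has period $L$.

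**Lemma 5.** The numbers $\nu_d(\Gamma)$ are finite. Moreover, there is an $m=m(r,\Gamma)$ with the following property. Let $P$ be a Γ-valued polynomial of degree at most $r$ on the subsets of $\Pi\times[m]$. If $P(\{(p,i)\})_p=0$ for all $(p,i)$, then $P$ has a zero.

*Proof.* We begin with the second statement. Colour each $r$-set $\{i_1<\dots<i_r\}\subseteq[m]$ by the list of coefficients $\gamma_I$ with $I\subseteq\Pi\times\{i_1,\dots,i_r\}$, indexed by the corresponding subsets of $\Pi\times[r]$. For large $m$, Ramsey's theorem gives a homogeneous set of size $|\Pi|L+r$.

Split its first $|\Pi|L$ elements into consecutive blocks $M_p$ of size $L$, and put $\Omega_p=\{p\}\times M_p$. The last $r$ elements serve to pad smaller sets to size $r$. It follows that, for $I\subseteq\bigcup_p\Omega_p$, the coefficient $\gamma_I$ depends only on the numbers $j_p=|I\cap\Omega_p|$. Hence, for $B\subseteq\bigcup_p\Omega_p$ with $x_p=|B\cap\Omega_p|$,
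$$P(B)=\sum_{\sum_p j_p\le r}\gamma_{(j_p)}\prod_{p\in\Pi}\binom{x_p}{j_p}.$$
Choose $0\le x_p<L$ with $x_p\equiv1\pmod{L_p}$ and $x_p\equiv0\pmod{L_q}$ for all $q\in\Pi\setminus\{p\}$. By periodicity, $P(B)_p$ equals the $p$-component of $P$ at a singleton in $\Omega_p$, which is zero. Thus $P(B)=0$.

For finiteness, take $r\ge d$. The same Ramsey argument shows that any polynomial of degree at most $r$ on a large enough ground set has an $L$-set $B$ within which $\gamma_I$ depends only on $|I|$. Then $P(B)=\sum_{j\le r}\binom Lj\gamma_j=P(\emptyset)$. ∎

**Lemma 6.** If $|V|\ge D^2$, no nonzero constant function on $V^U$ is negligible.

*Proof.* Induct on $D$. For $D=1$, every term of a negligible function is identically zero.

Let $D\ge2$, and let $\kappa=\sum_I\varepsilon_I$ be a negligible representation of a constant. Fix $O\subseteq V$ of size $D$. For each $I$ of size $D$, choose a bijection $b:I\to O$. Since the total function is constant, $\Delta_{a,b}\varepsilon_I=0$ for every $a$.

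For $a\in(V\setminus O)^I$, equation (1) therefore writes $\varepsilon_I(a)$ as a signed sum of the values $\varepsilon_I(a^E)$ with $E\neq\emptyset$. Each of these depends only on $a|_{I\setminus E}$, and vanishes when that map is injective. So on $(V\setminus O)^U$ the constant κ is negligible with parameter $D-1$. Since $D^2-D\ge(D-1)^2$, induction gives $\kappa=0$. ∎

### The embedding function

Let $c$ label the $r$-subsets of $V$ by elements of Γ, and let $K\subseteq V$ be monochromatic. Subtracting a constant from $c$ does not change the sum of any copy of $H$, because $k\mid e(H)$. So we may assume that $c=0$ on the $r$-subsets of $K$. Set $c=0$ on sets of size less than $r$. With $U=V(H)$, define
$$F(\varphi)=\sum_{e\in E(H)}c(\varphi(e)),\qquad Q_p(\varphi)=[F(\varphi)_p=0]\in\mathbb F_p\qquad(\varphi\in V^U).$$
Then $F$ has degree at most $r$. The function $Q_p$ has degree at most $r\lambda(\Gamma_p)$ and equals $1$ on $K^U$. Our task is to find an **injective** zero of $F$.

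## 3. Proof of Theorem 3

The later sections do not depend on this one.

**Lemma 7.** Let $|I|=j$ and $|V|\ge2j^2$. Suppose that a function $g$ on $V^I$ satisfies $\Delta_{a,b}g=0$ for every switch $(I,a,b)$. Then $g$ agrees on injective maps with a function of degree at most $j-1$. (Degree at most $-1$ means the zero function.)

*Proof.* Induct on $j$. For $j=0$, the empty switch gives $g=0$.

Let $j\ge1$, and fix $O\subseteq V$ of size $j$. We may freely subtract functions of degree at most $j-1$ from $g$, since this preserves the hypothesis. Apply (1) with $b$ a bijection onto $O$. After a subtraction, $g$ vanishes on all injective maps that avoid $O$.

The *pattern* of an injective map $a$ is its restriction to $a^{-1}(O)$. We treat the nonempty patterns $\pi:E\to O$ in order of increasing $|E|$. When we reach π, the function $g$ already vanishes on injective maps with smaller patterns.

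Take any switch on $I\setminus E$ with holes in $V\setminus O$. Extend it to $I$ by giving each $u\in E$ the hole $\pi(u)$ and a fresh hole outside $O$. There is room, because $|V\setminus O|\ge2j-1$. In the resulting difference of $g$, every term that uses a fresh hole vanishes. Thus $g(\pi,\cdot)$ satisfies the hypothesis on $(V\setminus O)^{I\setminus E}$.

Since $|V\setminus O|\ge2(j-1)^2$, induction shows that $g(\pi,\cdot)$ agrees on injective maps with some $g'$ of degree at most $j-|E|-1$. Extend the terms of $g'$ by zero to all holes of $V$, and subtract $[a|_E=\pi]\,g'(a|_{I\setminus E})$ from $g$. The subtracted function has degree at most $j-1$. The subtraction makes $g$ vanish on the pattern π and affects only patterns extending π. After all patterns are treated, $g$ vanishes on every injective map. ∎

*Proof of Theorem 3.* Let $|V|$ be the stated maximum. Then $|V|\ge n+D$, and we can take $|K|=2D^2$. Suppose that $F$ has no injective zero, so that $Q_p$ vanishes on all injections. Write $Q_p=q+\varepsilon$, where ε is negligible and $q$ has degree at most δ, with $\delta\ge0$ minimal. Then $\delta\le D$, and $q$ also vanishes on all injections.

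Suppose $\delta\ge1$, and let $(I,a,b)$ be a switch with $|I|=\delta$. The other $n-\delta$ pigeons can be placed injectively in the other $|V|-2\delta\ge n-\delta$ holes. All $2^\delta$ resulting maps are injective, so $\Delta_{a,b}q_I=0$. By Lemma 7, each term $q_I$ with $|I|=\delta$ is the sum of a negligible function and a function of degree at most $\delta-1$. This contradicts the minimality of δ.

Hence $q$ is constant, and so $q=0$. Then $Q_p$ is negligible. But $Q_p=1$ on $K^U$, contradicting Lemma 6. ∎

## 4. A bounded absorber

For the proof of Theorem 1, fix
$$t=\nu_d(\Gamma),\qquad D=\max\Bigl\{t,\ \max_{p\in\Pi}r\lambda(\Gamma_p)\Bigr\},\qquad \Omega=\Pi\times[m],$$
with $m$ from Lemma 5. *Bounded* means bounded in terms of $r$ and Γ.

We first reserve a bounded set of pigeons and holes. For each prime $p$, it contains $m$ switches, each of which can make $F_p$ vanish however the remaining pigeons are injected into the remaining holes.

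**Proposition 8.** If $|K|$ exceeds a suitable bounded number, there exist

* sets $X\subseteq U$ and $Y\subseteq V$ of bounded size,
* pairwise disjoint, possibly empty, sets $I_\sigma\subseteq X$ for $\sigma\in\Omega$, and
* injections $a:X\to Y$ and $b:\bigcup_\sigma I_\sigma\to Y\setminus a(X)$,

such that for every $\sigma=(p,i)\in\Omega$,
$$\sum_{E\subseteq I_\sigma}(-1)^{|E|}\,Q_p(a^E,\beta)=\kappa_\sigma+\varepsilon_\sigma(\beta)\qquad\text{for all }\beta\in(V\setminus Y)^{U\setminus X}.\tag{2}$$
Here $\kappa_\sigma\in\mathbb F_p$ is nonzero and $\varepsilon_\sigma$ is negligible. The injection $a^E$ agrees with $b$ on $E$ and with $a$ on $X\setminus E$.

*Proof.* Put $M=m(1+3|\Pi|D)$, and assume $|K|\ge(3|\Pi|M+1)D^2$.

A *state* consists of sets $X_0\subseteq U$ and $Y_0\subseteq V$ and an injection $\xi_0:X_0\to K\cap Y_0$. We start with the empty state. In a given state, choose for each $p$ a decomposition
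$$Q_p(\xi_0,\cdot)=q^p+\varepsilon^p\quad\text{on }(V\setminus Y_0)^{U\setminus X_0},$$
where $\varepsilon^p$ is negligible and $q^p$ has degree at most $\delta_p$, with $\delta_p\ge0$ minimal. We have $\delta_p\le D$. Call a switch $(I,a,b)$ avoiding $X_0$ and $Y_0$ *$p$-active* if $|I|=\delta_p$ and $\Delta_{a,b}q^p_I\ne0$.

*Reducing a degree.* Suppose that $\delta_p\ge1$ and that there are no $M$ pairwise disjoint $p$-active switches. Take a maximal disjoint family of $p$-active switches, with pigeon set $X'$ and hole set $Y'$. Choose a set $O$ of $\delta_p$ holes outside $Y_0\cup Y'$. Extend $\xi_0$ to $\xi_1$ by placing $X'$ injectively in $K\setminus Y_0$. Pass to the state
$$X_1=X_0\cup X',\qquad Y_1=Y_0\cup Y'\cup O\cup\xi_1(X').$$

By restriction, none of the minimal degrees increases. We claim that $\delta_p$ decreases. Consider a term $q^p_I$ with $|I|=\delta_p$.

* If $I$ meets $X'$, the term now depends on fewer pigeons.
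* Otherwise fix a bijection $b:I\to O$. For every injective $a:I\to V\setminus Y_1$, the switch $(I,a,b)$ is disjoint from the maximal family, so $\Delta_{a,b}q^p_I=0$. By (1), the restriction of $q^p_I$ is a negligible function plus a function of smaller degree.

This proves the claim.

The process therefore stops after at most $|\Pi|D$ steps. Each step adds at most $3MD$ holes to $Y_0$. So all the required choices are possible, and at the end $|K\setminus Y_0|\ge D^2$.

*The final state.* If $\delta_p\ge1$, there are $M$ pairwise disjoint $p$-active switches. If $\delta_p=0$, then $q^p$ is a constant. Confining the free pigeons to $K\setminus Y_0$ shows that $1-q^p$ is negligible there, so $q^p=1$ by Lemma 6. In this case the empty switch is $p$-active, and we take $M$ copies of it.

Now select $m$ of these switches for each prime in turn, keeping all selected switches disjoint. The earlier selections use at most $3|\Pi|mD$ pigeons and holes in total, and each of those excludes at most one of the $M$ candidates. So at least $m$ candidates remain.

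Let $X$ and $Y$ consist of $X_0$ and $Y_0$ together with the pigeons and holes of the selected switches. Define $I_\sigma$, $a$ and $b$ from these switches, with $a=\xi_0$ on $X_0$. In the alternating sum (2), the function $q^p$ contributes a nonzero constant because the switch is active. The contribution of $\varepsilon^p$ is negligible by restriction. ∎

## 5. Virtual holes

The absorber keeps $|Y|-|X|$ holes empty, which may be far more than the $t$ spare holes available. So there may be no injective β to substitute in (2).

The next proposition provides a substitute. It arranges $D$ empty holes so regularly that we can extrapolate, as though a larger set $T$ of pigeons fitted into them.

The setting is as follows.

* $S_0$ and $T$ are disjoint sets of pigeons, and $T$ is linearly ordered.
* $Y$ and $Z=\{z_1,\dots,z_D\}$ are disjoint sets of holes.
* $\varphi_0:S_0\to V\setminus(Y\cup Z)$ is an injection. We put $V'=\varphi_0(S_0)\cup Z$.
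* $\mathcal F$ is a finite list of functions on $V^{S_0\cup T}$ with values in finite abelian groups. Each $f\in\mathcal F$ comes with a degree bound $d_f\le D$.

**Proposition 9.** Suppose that $|S_0|$ is sufficiently large in terms of $D$, $|T|$, $|Y|$, $|\mathcal F|$ and the orders of the groups. Then there are an injection $\varphi:S_0\to V'$ and an enumeration $w_1,\dots,w_D$ of $V'\setminus\varphi(S_0)$ with the following properties.

For any map $\eta:T\to Y\cup Z$ and any $B\subseteq T$ with $|B|\le D$, let $\tau_{B,\eta}$ send the elements of $B$, in order, to $w_1,\dots,w_{|B|}$, and agree with η on $T\setminus B$. Then for each $f\in\mathcal F$:

1. There is a polynomial $P_{f,\eta}$ of degree at most $d_f$ on the subsets of $T$ such that $P_{f,\eta}(B)=f(\varphi,\tau_{B,\eta})$ whenever $|B|\le D$.
2. The value $\langle f\rangle:=P_{f,\eta}(T)$ does not depend on η.
3. If $f$ is negligible and $d_f=D$, then $\langle f\rangle=0$.

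*Proof.* Fix a representation of each $f$, choosing a negligible one in the situation of property 3. Group its terms by the set $I$ of pigeons of $T$ that they involve:
$$f(\psi,\tau)=\sum_{I\subseteq T,\ |I|\le d_f}f^I(\psi,\tau|_I).$$
Here $f^I$ has degree at most $d_f-|I|$ in $\psi\in V^{S_0}$.

Let $J\subseteq I$, let $h=|J|$, and let $\theta:I\setminus J\to Y\cup Z$ be any map. Define $g_{f,I,J,\theta}(\psi;v_1,\dots,v_h)$ to be the value of $f^I$ when $J$ is sent, in order, to $v_1,\dots,v_h$, and $I\setminus J$ is placed by θ. The number of these functions $g$ does not depend on $|S_0|$ or $|V|$.

**Claim.** We can choose φ and $w_1,\dots,w_D$ so that each $g=g_{f,I,J,\theta}$ satisfies
$$g(\varphi;w_{j_1},\dots,w_{j_h})=\hat g(j_1,\dots,j_h)\qquad(1\le j_1<\dots<j_h\le D),$$
where $\hat g$ is a finite sum of group elements multiplied by integer-valued polynomials on $\mathbb Z^h$ of degree at most $d_f-|I|$.

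*Proof of the claim.* Identify $S_0$ with $\varphi_0(S_0)$, so that $\varphi_0$ is the identity, and order $S_0$ linearly.

A *test* for $g$ consists of a tuple $v_1,\dots,v_h\in S_0$ and at most $D$ moves $u\mapsto v$, with distinct sources $u\in S_0$ and with targets $v\in S_0\cup Z$. Its *outcome* is $g(\psi;v_1,\dots,v_h)$, where ψ performs these moves and fixes all other pigeons. The map ψ need not be injective. A test involves at most $3D$ elements of $S_0$.

Colour each $3D$-subset of $S_0$ by the outcomes, for all $g$, of all tests within it. In this colouring, elements of the subset are named by their ranks, and the holes $z_j$ keep their names. Ramsey's theorem gives a homogeneous set of size $D(D+1)+3D$. Discard its last $3D$ elements, which serve only for padding. Among the remaining elements, the outcome of a test is unchanged by any order-preserving replacement of the elements that it involves.

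Name the remaining elements $s_{i,j}$, with rows $0\le i\le D$ and columns $1\le j\le D$, in increasing lexicographic order of $(i,j)$. Put $s_{D+1,j}=z_j$. Let *move $(i,j)$* be $s_{i,j}\mapsto s_{i+1,j}$. Let φ perform all $D(D+1)$ moves and fix everything else. Then φ is injective, and it misses exactly the holes $w_j=s_{0,j}$.

For a set $E$ of moves, let $\varphi_E$ perform only the moves in $E$. Fix $g$ and write $\mathbf j=(j_1,\dots,j_h)$. The function $E\mapsto g(\varphi_E;w_{j_1},\dots,w_{j_h})$ has degree at most $d_f-|I|$. Therefore
$$g(\varphi;w_{j_1},\dots,w_{j_h})=\sum_{|E|\le d_f-|I|}\gamma(E,\mathbf j),\tag{3}$$
where
$$\gamma(E,\mathbf j)=\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}\,g(\varphi_{E'};w_{j_1},\dots,w_{j_h}).$$

There are $D+1$ rows of moves, so each $E$ in (3) misses a row. Let $i$ be the first row that it misses. Split $E$ into the part $E^-$ in rows less than $i$ and the part $E^+$ in rows greater than $i$. The moves of $E^-$ and the holes $w_j$ involve only elements in rows at most $i$. The moves of $E^+$ involve only elements in rows greater than $i$.

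Define the *shape* of $(E^-,\mathbf j)$ as follows. List, from left to right, the columns that occur in $E^-$ or in $\mathbf j$. For each, record whether it occurs in $\mathbf j$ and in which rows it meets $E^-$. Do not record the column numbers.

If two pairs have the same shape, there is an order-preserving bijection between their lists of columns. Apply it in rows at most $i$, and apply the identity in later rows. This preserves the order of all elements involved. Hence $\gamma(E,\mathbf j)$ depends only on $i$, $E^+$ and the shape.

Put $j_0=0$ and $j_{h+1}=D+1$. Suppose a shape lists $n_\ell$ columns strictly between $j_\ell$ and $j_{\ell+1}$, for $0\le\ell\le h$. For a given $\mathbf j$, the number of sets $E^-$ of this shape is
$$\prod_{\ell=0}^{h}\binom{j_{\ell+1}-j_\ell-1}{n_\ell}.$$
This is an integer-valued polynomial in $\mathbf j$ of degree at most $\sum_\ell n_\ell\le|E^-|\le d_f-|I|$. Grouping the terms of (3) by $i$, $E^+$ and shape proves the claim.

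In the situation of property 3, each $g$ with $J=I$ vanishes at all the points in the claim, because all the maps involved are injective. For these $g$ we choose $\hat g=0$.

Now identify $B\subseteq T$ with its indicator vector $y$, and put $\rho_u(y)=1+\sum_{u'<u}y_{u'}$. Define
$$P_{f,\eta}(y)=\sum_I\sum_{J\subseteq I}\ \prod_{u\in J}y_u\prod_{u\in I\setminus J}(1-y_u)\cdot\hat g_{f,I,J,\eta|_{I\setminus J}}\bigl((\rho_u(y))_{u\in J}\bigr).$$
Each summand has degree at most $|I|+(d_f-|I|)=d_f$. Here we use that a rational polynomial with integer values on the Boolean cube has integer multilinear coefficients.

If $|B|\le D$, then for each $I$ only the summand with $J=I\cap B$ survives, and it equals $f^I(\varphi,\tau_{B,\eta}|_I)$. This proves property 1.

At $B=T$, only the summands with $J=I$ survive. They do not involve η, and they are zero in the situation of property 3. This proves properties 2 and 3. ∎

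## 6. Proof of Theorem 1

Let $|V|=n+t$, and let $c$ be any labelling. Since $n\ge n_0$ is large, there is a monochromatic set $K$ large enough for Proposition 8. Take $X$, $Y$, $a$, $b$ and the sets $I_\sigma$ from that proposition.

**Step 1: setting up.** Choose $T\subseteq S\setminus X$ of the bounded size
$$|T|=(|Y|-|X|)+(D-t),$$
and order it arbitrarily. Then $|V\setminus Y|=|U\setminus(X\cup T)|+D$. Fix any injection $\varphi_0:U\setminus(X\cup T)\to V\setminus Y$, and let $Z$ be the set of $D$ holes of $V\setminus Y$ that it misses.

Put $S_0=S\setminus(X\cup T)$ and $V'=\varphi_0(S_0)\cup Z$. From now on, all pigeons outside $X\cup T\cup S_0$ stay where $\varphi_0$ puts them.

Form a list $\mathcal F$ of functions on $V^{S_0\cup T}$ as follows.

* For every injection $\xi:X\to Y$, include the function $F_\xi$ obtained from $F$ by placing $X$ according to ξ. Its degree bound is $d$, which is valid because $S_0\cup T\subseteq S$.
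* For every $\sigma\in\Omega$, restrict $\varepsilon_\sigma$ to $(V')^{S_0\cup T}$, where it is negligible. Extend each of its terms by zero to all holes of $V$. Include the resulting negligible function, still called $\varepsilon_\sigma$, with degree bound $D$.

The list has bounded length, so Proposition 9 applies once $n_0$ is large enough. Take φ and $\langle\cdot\rangle$ from it.

**Step 2: one prime at a time.** Let η be the constant map with value $z_1$. For $|B|\le D$, the map $(\varphi,\tau_{B,\eta})$ takes its values in $V'$. Recall that (2) holds also for non-injective β. For $\sigma=(p,i)$ it gives
$$\sum_{E\subseteq I_\sigma}(-1)^{|E|}\bigl[P_{F_{a^E},\eta}(B)_p=0\bigr]=\kappa_\sigma+P_{\varepsilon_\sigma,\eta}(B)\qquad(|B|\le D).$$
Both sides are defined for all $B\subseteq T$ and have degree at most $D$. For the left side this follows from Lemma 4. By interpolation they agree at $B=T$:
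$$\sum_{E\subseteq I_\sigma}(-1)^{|E|}\bigl[\langle F_{a^E}\rangle_p=0\bigr]=\kappa_\sigma+\langle\varepsilon_\sigma\rangle=\kappa_\sigma\ne0.$$
So there is a set $E_\sigma\subseteq I_\sigma$ with $\langle F_{a^{E_\sigma}}\rangle_p=0$.

**Step 3: all primes together.** For $C\subseteq\Omega$, let $\xi_C=a^{E}$ with $E=\bigcup_{\sigma\in C}E_\sigma$. This is an injection $X\to Y$.

The position of each pigeon depends on the membership in $C$ of at most one σ. Hence $C\mapsto F_{\xi_C}(\varphi,\tau_{B,\eta})$ has degree at most $r$, for each $B$ with $|B|\le D$. By interpolation, $C\mapsto\langle F_{\xi_C}\rangle$ is an integer combination of these functions, so it too has degree at most $r$.

By Step 2, its $p$-component vanishes at every singleton $\{(p,i)\}$. Lemma 5 now gives an injection $\xi:X\to Y$ with $\langle F_\xi\rangle=0$.

**Step 4: returning to a real embedding.** Split $T=T'\sqcup T''$ with $|T'|=|Y|-|X|$ and $|T''|=D-t$. Let $\eta'$ map $T'$ bijectively onto $Y\setminus\xi(X)$ and send $T''$ to $z_1$. The polynomial $P=P_{F_\xi,\eta'}$ has degree at most $d$. Since $\langle F_\xi\rangle$ does not depend on η, we have $P(T)=0$.

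Choose an inclusion-minimal $B$ with $T''\subseteq B\subseteq T$ and $P(B)=0$. On the subsets $C$ of $B\setminus T''$, the polynomial $C\mapsto P(B\setminus C)$ has degree at most $d$ and vanishes only at $C=\emptyset$. By the definition of $\nu_d$, we get $|B\setminus T''|\le t$. Therefore $|B|\le D$, and
$$F_\xi(\varphi,\tau_{B,\eta'})=P(B)=0.$$

The corresponding map $U\to V$ is injective:

* The pigeons of $X$ and of $T\setminus B\subseteq T'$ occupy distinct holes of $Y$.
* The pigeons of $S_0$ and of $B$ occupy distinct holes of $V'$.
* All other pigeons occupy distinct holes outside $Y\cup V'$.

It is therefore a zero-sum copy of $H$. ∎

## 7. Sharpness and proof of Corollary 2

**Proposition 10.** Suppose that $\binom{r-1}{j}$ is coprime to $k$ for all $0\le j\le r-1$. (This always holds for $r=2$.) If $n$ is a positive multiple of $k\cdot r!$, then $k\mid\binom nr$ and
$$R(K_n^{(r)},\Gamma)\ge n+\nu_r(\Gamma).$$

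*Proof.* By periodicity, $\binom nr\equiv0\pmod k$. For $1\le j\le r$, periodicity also gives
$$\mu_j:=\binom{n-j}{r-j}\equiv\binom{-j}{r-j}=(-1)^{r-j}\binom{r-1}{r-j}\pmod k,$$
so $\mu_j$ is invertible modulo $k$.

Let $|V|=n+\nu_r(\Gamma)-1$, and choose $W\subseteq V$ of size $\nu_r(\Gamma)$. Take a polynomial $P$ of degree at most $r$ on the subsets of $W$ that vanishes exactly at $\emptyset$. Let $\gamma_I$ be its coefficients, and set
$$c(e)=\sum_{\emptyset\ne I\subseteq e\cap W}\mu_{|I|}^{-1}\gamma_I.$$
The labels inside an $n$-set $A$ sum to $P(A\cap W)$. Since $|V\setminus W|=n-1$, the set $A$ meets $W$, so this sum is nonzero. ∎

**Proposition 11.** If Γ is a $p$-group, then $\nu_d(\Gamma)\le d\lambda(\Gamma)$. Equality holds for $\Gamma=\mathbb Z_p^h$ and every $d$. It also holds for $\Gamma=\mathbb Z_{2^h}$ and $d=2$.

*Proof.* Suppose that a polynomial $P$ of degree at most $d$ in $N$ Boolean variables vanishes exactly at the origin. Then $[P=0]=\prod_i(1-y_i)$ has degree $N$. Lemma 4 gives $N\le d\lambda(\Gamma)$.

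For $\mathbb Z_p$, take the norm form of $\mathbb F_{p^d}$ over $\mathbb F_p$. It has degree $d$ in $d$ arguments and no nontrivial zero. Replace each argument by a sum of $p-1$ new Boolean variables. The result has $d(p-1)$ variables and vanishes only at the origin. For $\mathbb Z_p^h$, use one such polynomial in each coordinate, on disjoint sets of variables.

For $\mathbb Z_{2^h}$, use the quadratic polynomial $P(B)=|B|+\binom{|B|}2=|B|(|B|+1)/2$. It is nonzero modulo $2^h$ for $1\le|B|\le2^{h+1}-2$. ∎

*Proof of Corollary 2.*

(a) For $n\ge n_0$, apply Theorem 1 with $d=r$ and $S=V(H)$. For $n<n_0$, a monochromatic copy is zero-sum, so $R(H,\Gamma)\le R_r(n_0;|\Gamma|)$.

(b) Combine Theorem 1 with Proposition 10 for $r=2$.

(c) The statements for prime powers follow from Theorem 1, part (b) and Proposition 11. For general $k$, Alon and Caro [1] proved $R(K_n,\mathbb Z_k)\le n+O(k^3\log k)$ whenever $k\mid\binom n2$ and $n$ is large in terms of $k$. With Proposition 10, this gives $\nu_2(\mathbb Z_k)=O(k^3\log k)$. Now apply (b).

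(d) For the upper bound, apply Theorem 1 with $d=1$ and $S$ an independent set. The lower bound is a standard construction. On $n+\mathrm{Dav}(\Gamma)-2$ vertices, assign values $f(v)$ consisting of $n-1$ zeros and a zero-sum-free sequence of length $\mathrm{Dav}(\Gamma)-1$. Put $c(uv)=f(u)+f(v)$. If all degrees of $G$ are $1$ modulo $k$, the sum of a copy of $G$ equals the sum of $f$ over its $n$ vertices, which is nonzero. ∎

### Scope of the results

For $r=1$, Theorem 1 recovers, for long subsequences, Gao's theorem [11] relating zero-sum subsequences of prescribed length to the Davenport constant. For $\Gamma=\mathbb Z_2$, the constants in Corollary 2(b) and (d) agree with Caro's exact classification [5].

The threshold $n_0$ comes from Ramsey's theorem and is very large. The results of [10, 12, 16] have polynomial thresholds, and [13] allows Γ to grow with the graph. Our theorems do not supersede them in those ranges.

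Finally, Corollary 2(b) identifies the optimal constant for large graphs as $\nu_2(\Gamma)$, but we do not have a closed formula for $\nu_2(\Gamma)$ for every group. No general formula is known even for $\nu_1(\Gamma)=\mathrm{Dav}(\Gamma)-1$.
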